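\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{{\mathbb{N}^{\mathbb{N}}}}
\newcommand{\baire}{\mathbb{N}^{<\mathbb{N}}}
\newcommand{\Cantor}{{2^{\mathbb{N}}}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\nleqW}{\nleq_{\mathrm{W}}}
\newcommand{\leW}{<_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\leqh}{\leq_{\mathrm{h}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\mflim}{\mathsf{lim}}
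\newcommand{\CBaire}{\mathsf{C}_{\Baire}}
\newcommand{\UC}{\mathsf{UC}_{\Baire}}
\newcommand{\wList}{\mathsf{wList}}
\newcommand{\UList}{\mathsf{UList}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\PK}{\mathsf{PK}}
\newcommand{\ScList}{\mathsf{ScList}}
\newcommand{\Enum}{\mathsf{Enum}}
\newcommand{\Count}{\mathsf{Count}}
\newcommand{\NHA}{\mathsf{NHA}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\cat}{{}^{\smallfrown}}

\title{The uniform weakness of listing closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Weihrauch degrees of two problems that ask for a list of points of a closed set. The first, $\wList$, lists a non-empty countable closed subset of Cantor space. Kihara, Marcone and Pauly proved that three consecutive applications of $\wList$ are equivalent to unique choice on Baire space, and it has been open whether two suffice. We show that they do not. In fact we characterize all problems reducible to $\wList*\wList$. It follows that the second application can be replaced by a single limit, and that two applications compute exactly the functions computable from the double jump. The second problem is the Cantor--Bendixson theorem for closed sets, studied by Cipriani, Marcone and Valenti. We prove that closed choice on Baire space does not reduce to it in any computable Polish space, even non-uniformly. On Baire space we show that it is equivalent to listing the scattered part, and we determine its deterministic part. The proofs adapt the method by which Goh, Pauly and Valenti separated K\"onig's lemma from the problem of finding bad sequences.
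\end{abstract}

\tableofcontents

\section{Introduction}

Every closed subset of a Polish space is the disjoint union of a perfect set, its \emph{kernel}, and a countable set, its \emph{scattered part}. This is the Cantor--Bendixson theorem, and it is far from effective. The decomposition of an effectively closed set need not be hyperarithmetic, and the points of countable effectively closed subsets of Cantor space are already cofinal in the hyperarithmetic degrees. In reverse mathematics the Cantor--Bendixson theorem is equivalent to $\Pi^1_1\text{-}\mathsf{CA}_0$, and the perfect set theorem to $\mathsf{ATR}_0$ \cite{Simpson}.

Weihrauch reducibility measures how much of this complexity can be used uniformly. We are concerned with the following problems:
\begin{itemize}
\item given a non-empty countable closed subset of $\Cantor$, list its points, with repetitions allowed ($\wList$);
\item given a closed subset of a computable Polish space $X$, find its kernel, the number of points in its scattered part, and a list of those points ($\CB_X$).
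\end{itemize}
We compare them with the two usual benchmarks at the level of $\mathsf{ATR}_0$, closed choice $\CBaire$ and unique closed choice $\UC$ on Baire space.

Kihara, Marcone and Pauly \cite{KMP} introduced $\wList$, under the name $\wList_{\Cantor,\leq\omega}$, and proved that
\[ \wList \leW \wList*\wList*\wList \equivW \UC. \]
Whether $\wList*\wList\equivW\UC$ is one of the open questions in Pauly's survey \cite{Pauly}. The problems $\CB_X$ were introduced by Cipriani, Marcone and Valenti \cite{CMV}. They showed that finding only the kernel of a closed subset of $\Baire$, a problem denoted $\PK_\Baire$, is equivalent to enumerating a $\boldsymbol\Pi^1_1$ set and is incomparable with $\CBaire$. To our knowledge it has been open since their work whether the full theorem $\CB_\Baire$ computes $\CBaire$. We answer both questions in the negative.

Our method comes from Goh, Pauly and Valenti \cite[\S4]{GPV}, who proved that K\"onig's lemma does not reduce to the problem $\BS$ of finding a bad sequence in a non-well quasi-order. Their argument has two steps. First, they place a weak problem in parallel with the one being reduced, and choose its instance so that the set of extendible finite partial solutions becomes simple. Second, they replace the call to $\BS$ by a greedy search through that set. Two changes are needed for lists. A greedy search need not produce a list, because it may leave out points. Also, after two calls the extendibility of a partial answer depends on the whole first list, so we work instead with a subset of the extendible answers that can be recognized by compactness.

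Section~\ref{sec:background} collects definitions and known results, and Section~\ref{sec:greedy} sets up the greedy search. In Section~\ref{sec:two} we characterize the problems reducible to $\wList*\wList$ (Theorem~\ref{thm:char}) and deduce that
\[ \wList*\wList\equivW\mflim*\wList\leW\UC . \]
The deterministic parts of one, two and three applications of $\wList$ are therefore $\mflim$, $\mflim*\mflim$ and $\UC$.

In Section~\ref{sec:normal} we give a normal form for $\CB_\Baire$. It shows that listing and counting the scattered part is as hard as the whole theorem (Theorem~\ref{thm:normal}). In Section~\ref{sec:CB} we prove that $\CBaire\nleqW\CB_X$ for every $X$ (Theorem~\ref{thm:CBsep}). This follows from the identity
\[ \PK_\Baire\equivW\max\nolimits_{\leqW}\{f : \NHA\times f\leqW\CB_\Baire\}, \]
where $\NHA$ asks for a real that is not hyperarithmetic in the input. Finally, in Section~\ref{sec:parts} we compute the deterministic part of $\CB_\Baire$ and extend the separation to non-uniform reductions.

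\section{Background}\label{sec:background}

See \cite{BGP} for represented spaces and the basic theory of Weihrauch reducibility. Replacing points by their names, we treat every problem as a partial multivalued function on $\Baire$. Thus $f\leqW g$ \emph{via} computable $\Phi,\Psi$ if, for all $p\in\dom f$, we have $\Phi(p)\in\dom g$ and $\Psi(p,q)\in f(p)$ for all $q\in g(\Phi(p))$. For a finite string $\sigma$, we write $\Psi(p,\sigma)$ for the finite output produced in $|\sigma|$ steps with $\sigma$ in place of $q$. The prefix relation is $\sqsubseteq$, and $\varepsilon$ is the empty string.

The product $f\times g$ asks for solutions to an instance of each factor. The compositional product $g*h$ allows one call to $h$ followed by one call to $g$ \cite{BP}. Precisely, $f\leqW g*h$ if and only if there is a computable $\Phi\colon\dom f\to\dom h$ such that the problem
\begin{equation}\label{eq:comp}
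\langle p,q\rangle\mapsto f(p)\qquad (p\in\dom f,\ q\in h(\Phi(p)))
\end{equation}
is reducible to $g$. The \emph{deterministic part} $\Det(f)$ is the greatest degree of a single-valued function on $\Baire$ that reduces to $f$ \cite{GPV21}. The \emph{first-order part} is the greatest degree of a problem with codomain $\N$ that reduces to $f$ \cite{DSY}.

We call $f$ \emph{closed-valued} if every $f(p)$ is a closed subset of $\Baire$. No effectivity is required. Single-valued functions, problems with codomain $\N$, and $\CBaire$ are closed-valued.

A computable Polish space $X$ is a complete metric space with a dense sequence $(a_i)$ whose distances are uniformly computable. Its points are named by fast Cauchy sequences of indices, and $(B_k)$ enumerates its rational open balls. A closed set is named by an enumeration of balls that exhaust its complement. A finite enumeration also determines a closed set, so a functional meant to output a closed set determines one on every input. In $\Baire$ and $\Cantor$ these names are computably interchangeable with trees. The kernel of a closed set $A$ is the complement of $\bigcup\{B_k : A\cap B_k\text{ is countable}\}$.

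A \emph{list} of a non-empty countable $A\subseteq\Cantor$ is a sequence $L\in A^\N$ in which every point of $A$ occurs. We code sequences as reals so that a finite binary string prescribes prefixes of finitely many entries. A \emph{counted list} of a countable $S\subseteq X$ consists of $c=|S|\in\N\cup\{\infty\}$, coded by a natural number, and a sequence whose first $c$ entries enumerate $S$ without repetition. A $\boldsymbol\Pi^1_1$ set $D\subseteq\N$ is named by trees $(T_m)$ such that $m\in D$ if and only if $T_m$ is well-founded. We write $y\leqh p$ if $y$ is hyperarithmetic in $p$.

We use the following problems.
\begin{itemize}
\item $\mflim$ computes the limit of a convergent sequence in $\Baire$. We have $f\leqW\mflim$ if and only if a solution to $p$ is uniformly computable from $p'$, and likewise for $\mflim*\mflim$ and $p''$.
\item $\CBaire$ and $\mathsf{C}_\Cantor$ find a point in a non-empty closed set. $\UC$ is the restriction of $\CBaire$ to singletons.
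\item $\wList$ finds a list of a non-empty countable closed subset of $\Cantor$.
\item Given a closed $A\subseteq X$, $\PK_X$ finds its kernel as a closed set, $\ScList_X$ finds a counted list of its scattered part, and $\CB_X$ finds both.
\item Given a $\boldsymbol\Pi^1_1$ set $D\subseteq\N$, $\Count$ finds $|D|$, and $\Enum$ finds some $q$ with $D=\{q(i)-1:q(i)>0\}$.
\item $\NHA$ maps $p$ to any $q\nleq_{\mathrm h}p$.
\end{itemize}

\begin{fact}[\cite{KMP}, \cite{BdBP}]\label{fact:W}
We have $\mflim\leqW\wList\leqW\UC$ and $\wList\times\wList\equivW\wList$. The problem $\UC$ is closed under $*$ and under countable parallel products. It is equivalent to finding the member of a $\boldsymbol\Sigma^1_1$ singleton from a code.
\end{fact}

\begin{fact}[see \cite{Moschovakis,Sacks}]\label{fact:dst}
\leavevmode
\begin{enumerate}
\item[(a)] The relation $y\leqh p$ is $\Pi^1_1$, and $\Pi^1_1$ is closed under the quantifier $\exists y\leqh p$.
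\item[(b)] A $\Sigma^1_1(p)$ subset of $\Baire$ is countable if and only if all its members are hyperarithmetic in $p$.
\item[(c)] Every $\Pi^1_1$ relation $R(x,n)$ with $n\in\N$ has a $\Pi^1_1$ subrelation $R^*$ such that $\exists n\,R(x,n)$ implies $\exists!n\,R^*(x,n)$.
\item[(d)] $y\leqh p$ if and only if $y\leqT p\oplus z$ for some $z$ such that $\{z\}$ is $\Pi^0_1(p)$.
\item[(e)] From $p$ one can uniformly compute an ill-founded tree with no path hyperarithmetic in $p$.
\end{enumerate}
\end{fact}

By (a) and (b), countability of a $\Sigma^1_1(p)$ set is a $\Pi^1_1$ property. So is being a singleton, for a $\Pi^0_1(p)$ set: it says that the set has at most one member and has a member $\leqh p$. We close the section with a result of \cite{CMV}, whose short proof we recall.

\begin{proposition}\label{prop:PK}
$\PK_\Baire\equivW\Enum$.
\end{proposition}
\begin{proof}
The set of balls meeting $A$ in a countable set is $\Pi^1_1$, and an enumeration of it names the kernel. Conversely, given trees $(T_m)$, let $A$ consist of the points $m\cat0^\omega$ and $m\cat 0^k1\cat\langle z,b\rangle$, for $m,k\in\N$, $z\in[T_m]$ and $b\in\Cantor$. This set is closed, and $m\cat0^\omega$ is outside its kernel exactly when $T_m$ is well-founded. A name of the kernel lets us enumerate these $m$.
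\end{proof}

\section{Searching through extendible strings}\label{sec:greedy}

Call a finite string \emph{extendible} if it is a prefix of a solution to the instance at hand. For bad sequences, the union of an unbounded chain of extendible strings is a solution, and this is what the search in \cite{GPV} uses. For lists it need not be. The next lemma shows that this does no harm when the problem being reduced is closed-valued.

\begin{lemma}\label{lem:greedy}
Let $\Psi$ be computable, let $\mathcal C\subseteq\Baire$ be closed, and let $Q\subseteq\Baire$ be a non-empty set with $\Psi(p,q)\in\mathcal C$ for all $q\in Q$. Let $E$ be the set of finite prefixes of members of $Q$.
\begin{enumerate}
\item If $E$ is c.e.\ in some $r\geq_{\mathrm T}p$, then $r$ computes a member of $\mathcal C$.
\item If $E$ is $\Pi^1_1(p)$, then $\mathcal C$ contains a $\Sigma^1_1(p)$ singleton. In particular it has a member $\leqh p$.
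\end{enumerate}
Both statements are uniform in the given indices.
\end{lemma}
\begin{proof}
Say that $\tau$ \emph{improves} $\sigma$ if $\sigma\sqsubseteq\tau\in E$ and $\Psi(p,\tau)$ is longer than $\Psi(p,\sigma)$. Every $\sigma\in E$ has an improvement, since it extends to some $q\in Q$ and $\Psi(p,q)$ is total. Suppose that $\sigma_0=\varepsilon$ and that $\sigma_{n+1}$ improves $\sigma_n$ for all $n$. Then $y=\bigcup_n\Psi(p,\sigma_n)$ is infinite, and each of its prefixes extends to a member of $\mathcal C$. Hence $y\in\mathcal C$.

For (1), always take the first improvement to be enumerated. For (2), the relation ``$\tau$ improves $\sigma$'' is $\Pi^1_1(p)$. Let $R^*(\sigma,\tau)$ uniformize it as in Fact~\ref{fact:dst}(c). The condition
\[ \sigma_0=\varepsilon\ \wedge\ \forall n\,\forall\tau\,\bigl(R^*(\sigma_n,\tau)\to\tau=\sigma_{n+1}\bigr) \]
is $\Sigma^1_1(p)$. By induction on $n$, exactly one sequence satisfies it, and that sequence is a chain of improvements. So the corresponding $\{y\}$ is $\Sigma^1_1(p)$.
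\end{proof}

For single-valued problems, the first part of the next proposition goes back to \cite[\S6]{KMP}.

\begin{proposition}\label{prop:one}
Let $f$ be closed-valued.
\begin{enumerate}
\item $f\leqW\wList$ if and only if $f\leqW\mflim$.
\item $f\leqW\Enum$ if and only if $f\leqW\UC$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\mflim\leqW\wList$. Also $\UC\leqW\Enum$, because the set of common prefixes of all points of a closed set is $\Pi^1_1$.

For the other directions, fix a reduction $\Phi,\Psi$ and $p\in\dom f$. Apply Lemma~\ref{lem:greedy} with $\mathcal C=f(p)$ and with $Q$ the set of solutions to $\Phi(p)$. A binary string extends to a list of $A$ if and only if every prefix it prescribes extends to a point of $A$. By compactness this is $\Pi^0_1(p)$, so $p'$ uniformly computes a member of $f(p)$. A string extends to an enumeration of $D$ if and only if all the numbers it enumerates lie in $D$. This is $\Pi^1_1(p)$, so $f\leqW\UC$ by Fact~\ref{fact:W}.
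\end{proof}

\section{Separating $\UC$ and $\wList*\wList$}\label{sec:two}

The aim of this section is to answer the question from \cite{Pauly}.

\begin{theorem}\label{thm:two}
$\wList*\wList\leW\UC$.
\end{theorem}

We obtain this from a description of everything that two calls can compute. Informally, the solutions may be as complicated as any hyperarithmetic real, but the double jump must be able to certify that their finite prefixes are safe.

\begin{theorem}\label{thm:char}
For any problem $f$, the following are equivalent.
\begin{enumerate}
\item $f\leqW\wList*\wList$.
\item $f\leqW\mflim*\wList$.
\item Uniformly in $p\in\dom f$, one can enumerate from $p''$ a non-empty tree $E(p)\subseteq\baire$ such that
\begin{enumerate}
\item every $\rho\in E(p)$ is a prefix of some $y_\rho\in f(p)\cap[E(p)]$, and
\item the problem of finding such a family $(y_\rho)$ from $p$ is reducible to $\UC$.
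\end{enumerate}
\end{enumerate}
\end{theorem}

In (3b) the output is indexed by all finite strings, and its members with $\rho\notin E(p)$ are arbitrary.

\begin{proof}
$(2)\Rightarrow(1)$ holds because $\mflim\leqW\wList$.

\smallskip
$(1)\Rightarrow(3)$. Fix computable $\Phi_0,\Phi_1,\Psi$ witnessing (1), and fix $p\in\dom f$. Thus $\Phi_0(p)$ names a non-empty countable closed set $A\subseteq\Cantor$. For each list $L$ of $A$, $\Phi_1(p,L)$ names a non-empty countable closed set $B_L\subseteq\Cantor$, and $\Psi(p,L,M)\in f(p)$ for each list $M$ of $B_L$. If $L\in A^\N$ is not a list, let $B_L$ be the closed set determined by the possibly finite output of $\Phi_1(p,L)$.

Say that a binary string $\mu$ \emph{fits} $L$ if every prefix prescribed by $\mu$ extends to a point of $B_L$. By compactness, failure to fit is a $\Sigma^0_1$ property of $p\oplus L$. If $L$ is a list, then $\mu$ fits $L$ exactly when $\mu$ extends to a list of $B_L$. Say that a tuple $\vec x\in A^k$ \emph{forces} a pair of strings $(\sigma,\mu)$ if, for every $L\in A^\N$ whose first $k$ entries are $\vec x$, we have that $\sigma\sqsubseteq L$ and $\mu$ fits $L$. Define
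\[ E(p)=\{\rho : \rho\sqsubseteq\Psi(p,\sigma,\mu)\text{ for some pair $(\sigma,\mu)$ forced by some tuple}\}. \]
This is a tree. It is non-empty because the empty tuple forces $(\varepsilon,\varepsilon)$.

We first check that $E(p)$ is uniformly c.e.\ in $p''$. The event ``$\sigma\not\sqsubseteq L$ or $\mu$ does not fit $L$'' is $\Sigma^0_1(p\oplus L)$. So $\vec x\in A^k$ fails to force $(\sigma,\mu)$ if and only if there are $m\geq k$ and binary strings $\tau_0,\dots,\tau_{m-1}$ such that
\begin{itemize}
\item these strings, read as prefixes of the first $m$ entries of $L$, witness the event,
\item $\tau_i\sqsubseteq x_i$ for $i<k$, and
\item $\tau_i$ extends to a point of $A$ for $k\leq i<m$.
\end{itemize}
The last condition is decidable from $p'$. Hence the $k$-tuples that force $(\sigma,\mu)$ form a $\Pi^0_1(p')$ subset of $(\Cantor)^k$, uniformly in $k,\sigma,\mu$. By compactness again, $p''$ decides whether this subset is empty. So $p''$ enumerates $E(p)$.

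Next we prove (3a). Call a list $L$ of $A$ \emph{generic} if, for every $\mu$ that fits $L$, some initial tuple of $L$ forces $(\varepsilon,\mu)$. Every tuple from $A$ extends to a generic list, as follows. Treat each $\mu$ in turn. If the current tuple does not force $(\varepsilon,\mu)$, then $\mu$ fails to fit some continuation of it. This failure depends on finitely many entries, which we append to the tuple. Between these steps, append the points of $A$ one at a time. This is possible because $A$ is countable.

Suppose that $L$ is generic and $M$ is a list of $B_L$. For any finite $\sigma\sqsubseteq L$ and $\mu\sqsubseteq M$, every long enough initial tuple of $L$ forces $(\sigma,\mu)$. Therefore
\[ \Psi(p,L,M)\in f(p)\cap[E(p)]. \]
Now let $\rho\in E(p)$, as witnessed by $\vec x$, $\sigma$ and $\mu$. Extend $\vec x$ to a generic list $L_\rho$. Then $\sigma\sqsubseteq L_\rho$ and $\mu$ fits $L_\rho$, so $\mu$ extends to a list $M_\rho$ of $B_{L_\rho}$. The real $y_\rho=\Psi(p,L_\rho,M_\rho)$ extends $\rho$, as required.

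For (3b), first use $\wList$ to obtain some list $L^0$ of $A$. Tuples from $A$ can then be specified by indices into $L^0$. The set $(p\oplus L^0)'''$ decides membership in $E(p)$ and the forcing relation. By always taking the first witness found, it uniformly computes the lists $L_\rho$ and the associated strings $\mu$, for all $\rho\in E(p)$. Countably many parallel calls to $\wList$ give lists of the sets $B_{L_\rho}$. To obtain $M_\rho$ from such a list, search it for points extending the prefixes prescribed by $\mu$, and put those points in front. By Fact~\ref{fact:W}, the whole procedure reduces to $\UC$.

\smallskip
$(3)\Rightarrow(2)$. By (3b), from $p$ we can compute a tree $T\subseteq\baire$ with a unique path $z$, and there is a computable $\Gamma$ with $\Gamma(p,z)=(y_\rho)_\rho$. We move $T$ into Cantor space as in \cite{KMP}. For a finite or infinite sequence $w$ of numbers, let $\bar w=0^{w(0)}10^{w(1)}1\cdots$. The strings $\bar\sigma\cat0^j$, for $\sigma\in T$ and $j\in\N$, form a $p$-computable binary tree. Its set of paths is
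\[ \bar A=\{\bar z\}\cup\{\bar\sigma\cat0^\omega:\sigma\in T\}. \]
So $\bar A$ is countable, and $\bar z$ is its only point with infinitely many ones.

By Fact~\ref{fact:W}, one call to $\wList$ gives both $p'$ and a list $N=(N_i)$ of $\bar A$. One call to $\mflim$ then gives $p''$ and $N'$. With these oracles we can enumerate $E(p)$, and also the set of $i$ such that $N_i$ has only finitely many ones.

We write the output in phases $i=0,1,\dots$, keeping the string written so far inside $E(p)$. Let $\rho_i$ be this string at the start of phase $i$, with $\rho_0=\varepsilon$. During phase $i$ we decode $N_i$ as if it were $\bar z$, and run $\Gamma$ on the result to compute a candidate for $y_{\rho_i}$. Whenever a prefix of the candidate extends the current output and has been enumerated into $E(p)$, we extend the output to that prefix. If we discover that $N_i$ has only finitely many ones, we move to phase $i+1$.

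The procedure reaches the least $i$ with $N_i=\bar z$ and stays in that phase forever. There the candidate really is $y_{\rho_i}$. It extends $\rho_i$, and all its prefixes are eventually enumerated into $E(p)$. So the output is $y_{\rho_i}\in f(p)$.
\end{proof}

\begin{corollary}\label{cor:closed}
A closed-valued problem is reducible to $\wList*\wList$ if and only if it is reducible to $\mflim*\mflim$. In particular, these two problems have the same first-order part, and $\Det(\wList*\wList)\equivW\mflim*\mflim$.
\end{corollary}
\begin{proof}
One direction follows from $\mflim\leqW\wList$. For the other, take $E(p)$ from Theorem~\ref{thm:char}. It is exactly the set of prefixes of members of $Q=f(p)\cap[E(p)]$. Lemma~\ref{lem:greedy}(1), with $\Psi(p,q)=q$ and $\mathcal C=f(p)$, shows that $p''$ uniformly computes a member of $f(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
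The reduction is given by Fact~\ref{fact:W}. The function $p\mapsto p'''$ reduces to $\UC$ but not to $\mflim*\mflim$. By Corollary~\ref{cor:closed} it does not reduce to $\wList*\wList$.
\end{proof}

The bound is sharp. Given a list $N$ of the set $\bar A$ above, $N''$ locates $\bar z$. Hence $\UC\leqW\mflim*\mflim*\wList$, which is why three calls suffice in \cite{KMP}. On the other hand, the second call can be replaced by much harder problems without reaching $\UC$.

\begin{corollary}
If $\Det(g)\leqW\mflim$, then $\Det(g*\wList)\leqW\mflim*\mflim$. In particular, $\UC\nleqW\BS*\wList$.
\end{corollary}
\begin{proof}
Let $f\leqW g*\wList$ be single-valued. The problem \eqref{eq:comp} is single-valued and reduces to $g$, hence to $\mflim$. So $f\leqW\mflim*\wList$, and Corollary~\ref{cor:closed} applies. For the last claim, use $\Det(\BS)\equivW\mflim$ \cite[\S5]{GPV}.
\end{proof}

\section{A normal form for $\CB_\Baire$}\label{sec:normal}

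We turn to the Cantor--Bendixson theorem. It is convenient to replace it by a problem in which the topology has disappeared.

\begin{definition}
An instance of $\UList$ consists of a $\boldsymbol\Pi^1_1$ set $D\subseteq\N$ and closed sets $U_m\subseteq\Baire$, such that $U_m$ is a singleton $\{z_m\}$ for every $m\in D$. A solution is a counted list of $\{m\cat z_m:m\in D\}$.
\end{definition}

\begin{theorem}\label{thm:normal}
For every computable Polish space $X$,
\[ \CB_X\leqW\CB_\Baire\equivW\ScList_\Baire\equivW\UList\leqW\Count\times\Enum. \]
In the last reduction, $\Count$ is used only to find $|D|$.
\end{theorem}

The proof needs the following form of the argument behind the Spector--Gandy theorem (cf.\ \cite[Chapter III]{Sacks}).

\begin{lemma}\label{lem:hier}
Let $D\subseteq\N$ be $\Pi^1_1(p)$. Uniformly, there are $\Pi^0_1(p)$ sets $J_m\subseteq\Baire$ such that $J_m$ is a singleton if $m\in D$, and $J_m$ has no member $\leqh p$ if $m\notin D$.
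\end{lemma}
\begin{proof}
Using the Kleene--Brouwer ordering, compute linear orders $W_m$ such that $W_m$ is a well-order if and only if $m\in D$. A \emph{hierarchy} on $W_m$ is a family $H=(H_a)_{a\in W_m}$ with
\[ H_a=\Bigl(p\oplus\bigoplus\nolimits_{b<_{W_m}a}H_b\Bigr)'\quad\text{for all }a. \]
This is a $\Pi^0_2(p)$ property of $H$. Let $J_m$ consist of the hierarchies, each paired with the function that gives the least witnesses for this property. Then $J_m$ is $\Pi^0_1(p)$ and has one member for each hierarchy. A well-order carries exactly one hierarchy.

Suppose that $H$ is a hierarchy on $W_m$ and that $(a_i)$ is a descending sequence. Then $p\leqT H_{a_i}$ and $H_{a_{i+1}}'\leqT H_{a_i}$ for all $i$. By the theorem of Enderton and Putnam \cite{EP}, relativized to $p$, the first term of such a sequence computes every set hyperarithmetic in $p$. If $H\leqh p$, this would give $H'\leqT H$, which is absurd.
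\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Since $\ScList_\Baire\leqW\CB_\Baire$ is trivial, three reductions remain.

\smallskip
\emph{$\UList\leqW\Count\times\Enum$.} The set of pairs $\langle m,\tau\rangle$ such that $m\in D$ and $\tau$ is a prefix of every point of $U_m$ is $\Pi^1_1$ in the input. From an enumeration of it we can enumerate $D$ without repetition and compute each $z_m$. Together with $|D|$, this gives a counted list.

\smallskip
\emph{$\UList\leqW\ScList_\Baire$.} Let $p$ name an instance, take $J_m$ from Lemma~\ref{lem:hier}, and let
\[ A=\{m\cat\langle z,h\rangle : m\in\N,\ z\in U_m,\ h\in J_m\}. \]
This is a $\Pi^0_1(p)$ set. If $m\in D$, exactly one point of $A$ begins with $m$, so that point is scattered. If $m\notin D$, no point of $A$ beginning with $m$ is hyperarithmetic in $p$. But every scattered point lies in a countable $\Pi^0_1(p)$ set, and so is hyperarithmetic in $p$ by Fact~\ref{fact:dst}(b). Hence the scattered part of $A$ has exactly one point for each $m\in D$, and no others. Dropping the coordinate $h$ from a counted list of it solves the instance.

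\smallskip
\emph{$\CB_X\leqW\UList$.} Let $p$ name a closed set $A\subseteq X$ with scattered part $S$. For $x\in X$, let $\hat x(n)$ be the least $i$ with $d(x,a_i)<2^{-n-1}$. Then $\hat x$ is a name of $x$, and the sets $\hat A_k=\{\hat x:x\in A\cap B_k\}$ are uniformly arithmetical in $p$. Let $P^p_e$ be the $e$-th $\Pi^0_1(p)$ subset of $\Baire$, and let $\Theta_i$ be the $i$-th Turing functional. Let $R(p,y,\langle e,i,k\rangle)$ say that
\begin{itemize}
\item $\hat A_k$ is countable and contains $y$,
\item $P^p_e$ is a singleton, and
\item $\Theta_i(p\oplus z)=y$ for every $z\in P_e^p$.
\end{itemize}
This relation is $\Pi^1_1$. By Fact~\ref{fact:dst}(b) and (d), $\exists m\,R(p,y,m)$ holds if and only if $y=\hat x$ for some $x\in S$. Moreover, for fixed $p$ each $m$ is related to at most one $y$. Uniformize $R$ in its last argument to get $R^*$, and put
\[ D=\{m:(\exists y\leqh p)\,R^*(p,y,m)\},\qquad U_{\langle e,i,k\rangle}=P_e^p. \]
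This is an instance of $\UList$, and $R^*$ defines a bijection between $S$ and $D$.

If $m=\langle e,i,k\rangle\in D$ corresponds to $x$, then $\Theta_i(p\oplus z_m)$ is a name of $x$. So a solution yields a counted list of $S$. The ball $B_k$ contains $x$ and is disjoint from the kernel. The complement of the kernel is therefore the union of $X\setminus A$ and the balls $B_k$ with $\langle e,i,k\rangle\in D$. We can enumerate these balls from the solution.
\end{proof}

\section{Separating $\CBaire$ and $\CB_X$}\label{sec:CB}

\begin{theorem}\label{thm:CBsep}
$\CBaire\nleqW\CB_X$ for every computable Polish space $X$.
\end{theorem}

The obstacle to a greedy search is the count. It is the first digit of a solution, and it can answer a $\Pi^1_1$-complete question. We remove it by putting a weak problem in parallel, in the way that \cite{GPV} uses parallelized all-or-co-unique choice to simplify $\BS$. Our weak problem $\NHA$ is taken from \cite{KMP}. Products with its Turing analogue were used for Ramsey's theorem in \cite{DGHPP}.

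\begin{theorem}\label{thm:product}
For any problem $f$, the following are equivalent.
\begin{enumerate}
\item $f\leqW\PK_\Baire$.
\item $\NHA\times f\leqW\PK_\Baire$.
\item $\NHA\times f\leqW\CB_\Baire$.
\end{enumerate}
\end{theorem}
\begin{proof}
We identify $\PK_\Baire$ with $\Enum$ by Proposition~\ref{prop:PK}. No enumeration of a complete $\Pi^1_1(p)$ set is hyperarithmetic in $p$, so $\NHA\leqW\Enum$. Taking disjoint unions shows that $\Enum\times\Enum\leqW\Enum$. Thus (1) implies (2), and clearly (2) implies (3).

Assume (3). By Theorem~\ref{thm:normal}, $\NHA\times f\leqW\UList$ via some $\Phi,\Psi$. Given $p\in\dom f$, use $p$ also as the instance of $\NHA$, and let $(D,(U_m))$ be the instance named by $\Phi(p,p)$. Each $z_m$ with $m\in D$ is hyperarithmetic in $p$. If $D$ were finite, the instance would have a solution hyperarithmetic in $p$, and $\Psi$ would give a wrong answer to $\NHA$.

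So $|D|=\infty$ for every $p\in\dom f$. The call to $\Count$ in Theorem~\ref{thm:normal} is therefore unnecessary, and $\Enum$ alone solves the instance. Applying $\Psi$ and discarding the answer to $\NHA$ gives $f\leqW\Enum$.
\end{proof}

In terms of the parallel quotient $f/g=\max_{\leqW}\{h:h\times g\leqW f\}$ of \cite[\S9]{GPV}, the theorem says that $\CB_\Baire/\NHA\equivW\PK_\Baire$.

\begin{proof}[Proof of Theorem~\ref{thm:CBsep}]
By Fact~\ref{fact:dst}(e), $\NHA\leqW\CBaire$, and hence $\NHA\times\CBaire\leqW\CBaire$. Suppose that $\CBaire\leqW\CB_X$. Theorems~\ref{thm:normal} and~\ref{thm:product} then give $\CBaire\leqW\Enum$. Since $\CBaire$ is closed-valued, Proposition~\ref{prop:one} gives $\CBaire\leqW\UC$. Every ill-founded computable tree would then have a hyperarithmetic path, contrary to Fact~\ref{fact:dst}(e).
\end{proof}

\section{The deterministic part and non-uniform reductions}\label{sec:parts}

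We can say exactly which closed-valued problems the Cantor--Bendixson theorem solves.

\begin{theorem}\label{thm:det}
A closed-valued problem is reducible to $\CB_\Baire$ if and only if it is reducible to $\UC*\Count$. Moreover, $\Det(\CB_\Baire)\equivW\UC*\Count$.
\end{theorem}
\begin{proof}
Let $f\leqW\CB_\Baire$ be closed-valued. By Theorem~\ref{thm:normal}, $f\leqW\Enum*\Count$. The associated problem \eqref{eq:comp} is closed-valued and reduces to $\Enum$, hence to $\UC$. So $f\leqW\UC*\Count$.

For the converse, run the forward functional of the second call on every possible answer to the first. This shows that $\UC*\Count$ is equivalent to the following single-valued problem. Given a $\boldsymbol\Pi^1_1$ set $D$ and closed sets $(V_c)_{c\in\N\cup\{\infty\}}$ such that $V_{|D|}$ is a singleton, find $|D|$ and the point of $V_{|D|}$. It remains to reduce this problem to $\UList$.

Let $D^*$ contain $\langle0,j\rangle$ for each $j\in D$. Let it contain $\langle1,c\rangle$ whenever $V_c$ is a singleton and either $c=\infty$ or $c\leq|D|$. This set is $\Pi^1_1$ in the input, and it is finite if and only if $D$ is. Put $U_{\langle0,j\rangle}=\{0^\omega\}$ and $U_{\langle1,c\rangle}=V_c$, and take a solution to this instance of $\UList$. If its count is $\infty$, then $|D|=\infty$. Otherwise we can read all of $D^*$, and so find $|D|$. In either case we then search for the entry that begins with $\langle1,|D|\rangle$.
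\end{proof}

It follows that neither first-order nor deterministic parts could have given Theorem~\ref{thm:CBsep}. Suppose that $f\leqW\CBaire$. The possible outputs of the reduction on input $p$ form a non-empty $\Sigma^1_1(p)$ set $S$. If $f$ is single-valued, then $f\leqW\UC$ by Fact~\ref{fact:W}. If $f$ has codomain $\N$, then $\min S$ is the size of the $\Pi^1_1(p)$ set $\{n:[0,n]\cap S=\emptyset\}$, so $f\leqW\Count$. In both cases $f\leqW\CB_\Baire$.

The separation also survives the loss of uniformity. To see this we combine Lemma~\ref{lem:greedy} with a generic enumeration, a device familiar from Selman's theorem \cite{Selman}.

\begin{theorem}\label{thm:nonuniform}
Let $\mathcal C\subseteq\Baire$ be a countable union of closed sets, with no member hyperarithmetic in $p$. There is $q$ such that $p\oplus q$ computes a solution to every $p$-computable instance of every $\CB_X$, but computes no member of $\mathcal C$.
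\end{theorem}
\begin{proof}
Let $O\subseteq\N$ be a complete $\Pi^1_1(p)$ set, and give $O^\N$ the product of the discrete topologies. The surjective $q\in O^\N$ form a comeager set. For each of them, $p\oplus q$ enumerates every $\Pi^1_1(p)$ set. An answer to $\Count$ is a single number, so by Theorem~\ref{thm:normal}, $p\oplus q$ computes a solution to every $p$-computable instance of $\CB_X$.

Write $\mathcal C=\bigcup_j\mathcal C_j$ with each $\mathcal C_j$ closed. By the Baire category theorem, it suffices to show that for each $j$ and each computable $\Psi$, the set $\{q\in O^\N:\Psi(p,q)\in\mathcal C_j\}$ is nowhere dense. Suppose that it is dense among the extensions of some $\sigma\in O^{<\N}$, and let $Q$ be the set of its members that extend $\sigma$. The prefixes of members of $Q$ are exactly the strings in $O^{<\N}$ comparable with $\sigma$, and these form a $\Pi^1_1(p)$ set. By Lemma~\ref{lem:greedy}(2), $\mathcal C_j$ has a member $\leqh p$. This contradicts the hypothesis.
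\end{proof}

The theorem fails for $G_\delta$ sets. The enumerations of a complete $\Pi^1_1$ set form a $G_\delta$ set with no hyperarithmetic member, and every solution to a suitable computable instance of $\PK_\Baire$ computes one of them.

\begin{corollary}
There is a real $q$ that computes a solution to every computable instance of every $\CB_X$, and that computes a path through a computable tree only if the tree has a hyperarithmetic path. Consequently:
\begin{enumerate}
\item neither $\CBaire$ nor the problem $\DS$ of finding a descending sequence in an ill-founded linear order reduces to a finite product of problems $\CB_X$, even if the reduction may depend on the instance and the solution;
\item $\CBaire\nleqW\mathsf{C}_\Cantor*\CB_X$ for every $X$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:nonuniform} with $p$ computable, taking $\mathcal C$ to be the union of all $\Pi^0_1$ sets that have no hyperarithmetic member. Let $T$ be an ill-founded computable tree with no hyperarithmetic path. Its Kleene--Brouwer ordering has no hyperarithmetic descending sequence, and the descending sequences form a $\Pi^0_1$ set. This gives (1).

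For (2), let $\mathcal B$ be the set of $g\in\Baire$ such that $T$ has strings of every length bounded pointwise by $g$. This is a $\Pi^0_1$ set. It has no hyperarithmetic member, because the jump of any member computes a path through $T$. So $q$ computes no member of $\mathcal B$.

Suppose that there were a reduction. Run it on $T$, and answer the call to $\CB_X$ computably in $q$. By the hyperimmune-free basis theorem \cite{JS}, the call to $\mathsf C_\Cantor$ has an answer $w$ such that every function computable in $q\oplus w$ is bounded by one computable in $q$. A $q$-computable bound for the resulting path through $T$ belongs to $\mathcal B$, which is a contradiction.
\end{proof}

One cannot replace $\mathsf C_\Cantor$ by $\mflim$ in (2). The problem $\mflim*\Enum$ decides membership in a $\boldsymbol\Pi^1_1$ set, and so computes $\CBaire$.

We end with a question about products. Adding one index to an instance of $\UList$ shows that $\UC\times\CB_\Baire\leqW\CB_\Baire$. Together with Theorem~\ref{thm:product} and $\NHA\leqW\CB_\Baire$, this gives
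\[ \UC\leqW\CB_\Baire/\CB_\Baire\leqW\PK_\Baire. \]

\begin{question}
Is $\CB_\Baire/\CB_\Baire\equivW\UC$?
\end{question}

\end{document}
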